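# A short proof of Carathéodory's theorem in depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabila-Monroy and Huemer proved that a point of positive Tukey depth lies in every transversal simplex of $d+1$ large disjoint subsets. We give a short proof that uses only classical convexity. It repeatedly prunes $d+1$ families of simplices containing the point. It needs no same-type lemma, regularity or density theorem, topology, induction on the dimension, or general position. It covers finite sets and Borel probability measures, and the bound is linear in the depth.

## 1. Introduction

The *Tukey depth* of $q\in\mathbb R^d$ with respect to a Borel probability measure $\mu$ is the infimum of $\mu(H)$ over the closed halfspaces $H$ containing $q$. For a finite set we use the uniform measure. Nonempty sets $A_1,\dots,A_r$ *enclose* $q$ if $q\in\operatorname{conv}\{x_1,\dots,x_r\}$ for every choice of $x_i\in A_i$. Put

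$$\beta=(2d+2)^{-d(d+2)^{d+1}},\qquad c_d=\frac{\beta}{4(d+1)^2}.$$

We prove the Depth Carathéodory theorem of Fabila-Monroy and Huemer [4, Theorem 1.2] in the following explicit form.

**Theorem 1.**

**(a)** *Let $X\subset\mathbb R^d$ be a finite set of at least $d+1$ points, with respect to which $q$ has depth $\tau>0$. Then $q$ is enclosed by pairwise disjoint sets $X_0,\dots,X_d\subseteq X$ with $|X_i|\ge c_d\tau|X|$.*

**(b)** *Let $q$ have depth $\tau>0$ with respect to a Borel probability measure $\mu$ on $\mathbb R^d$. Then $q$ is enclosed by closed sets $Y_0,\dots,Y_d$ with $\mu(Y_i)\ge(d+1)c_d\tau$. If $\mu$ has no atoms, there are pairwise disjoint Borel sets $X_i\subseteq Y_i$ with $\mu(X_i)=c_d\tau$.*

The statement in [4] leaves two provisos implicit. Disjointness requires $|X|\ge d+1$, and it can be impossible for a measure with atoms, such as the point mass at $q$. If atoms may be split, as in a multiset, then (b) gives disjoint parts for every $\mu$: the measures $\mu|_{Y_i}/(d+1)$ sum to at most $\mu$. Section 4 also treats atoms that may not be split.

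Linear dependence on $\tau$ is best possible, because every closed halfspace containing $q$ contains one of the enclosing sets.

### Previous proofs

- The original proof [4] introduces a "projection Tukey depth" and bounds it below by a separation argument. It then inducts on $d$, applying the same-type lemma of Bárány and Valtr [2] at each step. For degenerate sets and for measures it relies on an extension of that lemma noted in a remark of [2].
- Schnider [11] gave a second proof for finite sets, with a slightly better constant, through a positive-fraction Radon theorem for two-colored point sets.
- A deep point lies in a positive fraction of all simplices (Wagner [12]). One can then apply the density theorem for semi-algebraic hypergraphs of Fox, Pach and Suk [5]. Alternatively, one can use Pach's combination of weak hypergraph regularity and ham-sandwich cuts [9], as streamlined by Karasev, Kynčl, Paták, Patáková and Tancer [8].
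- Fabila-Monroy, Hahn and Leaños [3] recently derived the simplicial-depth form, in general position, from a blow-up theorem for order types. Their proof of that theorem uses the second selection lemma.

### What is new

Each of these routes passes through another positive-fraction theorem or a regularity lemma. The proof below is direct. Apart from Carathéodory's theorem, it uses only the centerpoint theorem and the colorful Carathéodory theorem, each proved in a few lines in the appendix.

The idea is to *discard whole simplices instead of points*. Discarding points can destroy the depth of $q$. But if we keep $d+1$ nonempty families of simplices containing $q$, then some colorful simplex contains $q$, whatever has been discarded. So we can cut freely, with no depth or density to preserve.

Several ingredients are borrowed. Shrinking sets by hyperplane cuts comes from [2, 9]. Applying the colorful Carathéodory theorem to disjoint simplices goes back to Bárány [1]. Lemma 2 is a version, without general position, of the separation lemmas of [8].

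The contribution is the proof, not the constant. Our $c_d$ is $2^{-2^{O(d\log d)}}$, whereas tracking constants in [4] gives the better value $2^{-2^{O(d)}}$.

### Classical tools

**Carathéodory's theorem.** If $S\subset\mathbb R^k$ is finite, every point of $\operatorname{conv}S$ is in the convex hull of at most $k+1$ points of $S$. For a point on the boundary of $\operatorname{conv}S$ in $\mathbb R^k$, at most $k$ points suffice (work in a supporting hyperplane).

**Colorful Carathéodory theorem** [1]. If $S_0,\dots,S_d\subset\mathbb R^d$ are finite and $0\in\operatorname{conv}S_i$ for all $i$, then $0\in\operatorname{conv}\{x_0,\dots,x_d\}$ for some $x_i\in S_i$.

**Centerpoint theorem** [10]. Every Borel probability measure on $\mathbb R^k$ has a *centerpoint*, that is, a point of depth at least $1/(k+1)$.

From now on $q=0$.

## 2. The pruning argument

**Lemma 2.** *Let $A_1,\dots,A_r$ be nonempty subsets of a real vector space $L$ with $\dim L<r$. Suppose that $0$ is in the convex hull of their union, but not in the convex hull of the union of any $r-1$ of them. Then they enclose $0$.*

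*Proof.* We may replace each $A_i$ by its convex hull. Then there are $x_i\in A_i$ with $0\in K=\operatorname{conv}\{x_1,\dots,x_r\}$. It suffices to show that $0$ stays in the hull when any $x_k$ is exchanged for any $y\in A_k$, since $r$ such exchanges reach every choice of points.

This is clear if $y=0$. Otherwise, let $z$ be the last point of $K$ on the ray $\{-ty:t\ge0\}$. It lies on the boundary of $K$ in $L$, and $\dim L<r$, so $z\in\operatorname{conv}\{x_i:i\ne j\}$ for some $j$. Since $0$ lies on the segment $[y,z]$,

$$0\in\operatorname{conv}\bigl(\{y\}\cup\{x_i:i\ne j\}\bigr).$$

If $j\ne k$, all these points lie in $\bigcup_{i\ne j}A_i$, contrary to the hypothesis. Hence $j=k$, as required. ∎

Let $\Sigma$ be the closed set of all tuples $s=(s_0,\dots,s_d)\in(\mathbb R^d)^{d+1}$ with $0\in\operatorname{conv}\{s_0,\dots,s_d\}$. We call these tuples *simplices*; they may be degenerate or have repeated vertices. For $F\subseteq\Sigma$, let $F(a)=\{s_a:s\in F\}$ be the set of $a$-th vertices of its members.

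**Proposition 3.** *Let $\nu_0,\dots,\nu_d$ be Borel probability measures on $\Sigma$. There are Borel sets $F_i\subseteq\Sigma$ with $\nu_i(F_i)\ge\beta$, and indices $a_i$, such that $F_0(a_0),\dots,F_d(a_d)$ enclose $0$.*

*Proof.* Start with $F_i=\Sigma$. We shrink these sets in rounds, always keeping $\nu_i(F_i)>0$.

A *pattern* $P$ consists of a set $I\subseteq\{0,\dots,d\}$ and an index $a_i\in\{0,\dots,d\}$ for each $i\in I$. There are $(d+2)^{d+1}$ patterns. Put

$$U_P=\bigcup_{i\in I}F_i(a_i),$$

and call $P$ *active* if $0\in\operatorname{conv}U_P$. An active pattern always exists: apply the colorful Carathéodory theorem to one simplex from each $F_i$.

In each round, take an active pattern $P$ with $|I|$ as small as possible, and let $L$ be the linear span of $U_P$.

**If $\dim L<|I|$, stop.** By Lemma 2, the sets $F_i(a_i)$ with $i\in I$ enclose $0$. Choose the remaining indices $a_i$ arbitrarily.

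**If $\dim L\ge|I|$, cut.** For $i\in I$, draw $s$ from $\nu_i$ conditioned on $F_i$, and let $p_i\in L$ be a centerpoint of the distribution of $s_{a_i}$ in $L$. There is a nonzero linear functional $f$ on $L$ with $f(p_i)\ge0$ for all $i\in I$: make it vanish at $|I|-1$ of these points and choose its sign to suit the last.

The halfspace $\{f\ge0\}$ of $L$ contains $p_i$, so one of the two sets

$$\{s\in F_i:f(s_{a_i})=0\},\qquad \{s\in F_i:f(s_{a_i})>0\}$$

has measure at least $\nu_i(F_i)/(2d+2)$. For each $i\in I$, replace $F_i$ by such a set. There are two possible outcomes.

- We kept the first set for every $i\in I$. Then $U_P$ now lies in $\ker f$, so the dimension of its span has dropped.
- We kept the second set for some $j\in I$. Now $f\ge0$ on $U_P$ and $f>0$ on $F_j(a_j)$. A convex combination of points of $U_P$ equal to $0$ could therefore use no point of $F_j(a_j)$. By the minimality of $|I|$, no such combination exists. So $P$ is now inactive.

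Shrinking the $F_i$ never reactivates a pattern and never enlarges a span. A pattern is cut only when $1\le\dim L\le d$, so each pattern is cut at most $d$ times. The process therefore stops after at most $d(d+2)^{d+1}$ cuts, and then $\nu_i(F_i)\ge\beta$ for all $i$. ∎

## 3. Finite sets

*Proof of Theorem 1(a).* Put $k=\tau|X|$. We use the standard greedy packing (see [11, §2]). Take a maximal collection of pairwise vertex-disjoint simplices of $\Sigma$ with vertices in $X$, and let $m$ be its size. By Carathéodory's theorem, $0$ is not in the convex hull of the unused points. So some closed halfspace containing $0$ misses all of them, which gives $k\le(d+1)m$.

If $m\le d$, then $c_dk<1$ and singletons suffice. Extend the vertex set of one simplex to $d+1$ distinct points of $X$.

Otherwise, split the collection into families $G_0,\dots,G_d$, each of size at least

$$\left\lfloor\frac m{d+1}\right\rfloor\ge\frac{k}{2(d+1)^2}.$$

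Apply Proposition 3 with $\nu_i$ uniform on $G_i$, and put $X_i=(F_i\cap G_i)(a_i)$. These sets enclose $0$. Since the simplices are vertex-disjoint, the $X_i$ are pairwise disjoint and $|X_i|\ge\beta|G_i|\ge c_dk$. ∎

## 4. Measures

For measures, random sampling replaces the greedy packing. A bound of the following kind is due to Hayakawa, Lyons and Oberhauser [7]. We prove it by the symmetry argument familiar from randomized optimization [6].

**Lemma 4.** *Let $0$ have depth $\tau>0$ with respect to $\mu$, and let $N=\lfloor2(d+1)/\tau\rfloor$. The convex hull of $N$ independent $\mu$-random points contains $0$ with probability at least $1/2$.*

*Proof.* Draw $x_1,\dots,x_{N+1}$ independently. Call an index $j$ *essential* if deleting $x_j$ increases the distance from $0$ to the convex hull. By Carathéodory's theorem applied to the nearest point, at most $d+1$ indices are essential. By symmetry, $N+1$ is essential with probability at most $(d+1)/(N+1)\le\tau/2$.

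Let $z$ be the point of $\operatorname{conv}\{x_1,\dots,x_N\}$ nearest to $0$. Given $x_1,\dots,x_N$ with $z\ne0$, we have $x_{N+1}\cdot z\le0$ with probability at least $\tau$. In that event the segment $[z,x_{N+1}]$ contains a point nearer to $0$ than $z$, so $N+1$ is essential. Hence $\tau\Pr(z\ne0)\le\tau/2$. ∎

*Proof of Theorem 1(b).* Draw $x_1,\dots,x_N$ as in Lemma 4, and condition on their convex hull containing $0$. Let $(j_0,\dots,j_d)$ be the lexicographically first tuple of indices with $(x_{j_0},\dots,x_{j_d})\in\Sigma$, and let $\nu$ be the distribution of this simplex. By Lemma 4 and the union bound,

$$\nu\{s:s_a\in B\}\le2N\mu(B)$$

for every index $a$ and every Borel set $B$.

Apply Proposition 3 with all $\nu_i=\nu$, and let $Y_i$ be the closure of $F_i(a_i)$. These sets enclose $0$ because $\Sigma$ is closed. Moreover $\beta\le\nu(F_i)\le2N\mu(Y_i)$, so

$$\mu(Y_i)\ge\frac{\beta\tau}{4(d+1)}=(d+1)c_d\tau.$$

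If $\mu$ has no atoms, choose successively Borel sets $X_i\subseteq Y_i\setminus\bigcup_{j<i}X_j$ of measure exactly $c_d\tau$. ∎

This completes the proof of Theorem 1.

**Remark (a colorful version).** The $\nu_i$ in Proposition 3 may differ. So if $q$ has depth $\tau_i>0$ with respect to $\mu_i$ for $i=0,\dots,d$, the same proof gives enclosing sets with $\mu_i(Y_i)\ge(d+1)c_d\tau_i$.

**Remark (atoms that may not be split).** For disjoint enclosing sets to exist, there must be some disjoint Borel sets $B_0,\dots,B_d$, each of measure at least some $\eta>0$. This necessary condition is also sufficient: it gives disjoint enclosing sets of measure at least

$$\varepsilon=\min\{c_d\tau/2,\ \eta/(2d+2)\}.$$

To see this, call a point *heavy* if its mass exceeds $\varepsilon$, and choose $X_0,\dots,X_d$ in turn. At step $i$ let $Z=Y_i$, unless $Y_i$ contains a heavy point chosen earlier. In that case let $Z$ be one of the $B_j$ containing no heavy point chosen earlier. Either way, $\mu(Z)\ge(2d+2)\varepsilon$.

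If $Z$ contains a heavy point, let $X_i$ consist of that point. Otherwise the earlier sets cover measure at most $2d\varepsilon$ of $Z$. Split the rest of $Z$ into countably many Borel pieces of measure at most $\varepsilon$, and collect pieces to form $X_i$ with $\varepsilon\le\mu(X_i)\le2\varepsilon$.

The $X_i$ are disjoint. Any choice of one point from each includes a point of every $Y_i$, so they enclose $0$.

## Appendix: standard proofs of the two tools

*Colorful Carathéodory theorem* [1]. Choose $x_i\in S_i$ so that $K=\operatorname{conv}\{x_0,\dots,x_d\}$ is as close to $0$ as possible. Suppose its nearest point $z$ is not $0$. Then $z$ is on the boundary of $K$, so $z\in\operatorname{conv}\{x_i:i\ne j\}$ for some $j$. Replace $x_j$ by a point $y\in S_j$ with $y\cdot z\le0$. The new hull contains $[z,y]$ and so is closer to $0$, a contradiction. ∎

*Centerpoint theorem* [10]. Consider the compact convex sets in $\mathbb R^k$ of measure greater than $k/(k+1)$. Any $k+1$ of them meet, so by Helly's theorem they all share a point $p$. Suppose a closed halfspace containing $p$ had measure less than $1/(k+1)$. Its complement is an increasing union of compact convex sets, one of which would have measure greater than $k/(k+1)$ and miss $p$, a contradiction. ∎
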